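\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\top}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Quadratic forms in shrinkage estimators of covariance:\\ mean, variance and limit law without geometric assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quadratic forms in the inverse of a shrunken sample covariance matrix govern many regularized statistical methods. El Karoui and K\"osters bounded their variance using only fourth moments of linear forms in the observations. To locate their mean, they also assumed that quadratic forms in the observations are concentrated.

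We show that the first assumption suffices for a second-order theory, in any dimension. For comparable observations we find the mean up to $O(n^{-1})$, the variance up to $O(n^{-3/2})$, and the law of the normalized fluctuation up to $O(n^{-1/2})$. The fluctuation is an explicit sum of independent variables plus an independent Gaussian. The general result allows unequal weights, and its error exponents are optimal.

The mean contains a term of order $n^{-1/2}$ that is absent from the independent-component and elliptical models. It can shift the limit law even for isotropic data of constant length.
\end{abstract}

\section{Introduction}

When the number $p$ of variables is comparable to the number $n$ of observations, a sample covariance matrix is usually regularized before it is inverted. Ridge regression, regularized discriminant analysis and portfolio optimization all lead to the matrix
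\[
G=\Big(A+\sum_{i=1}^n y_iy_i\tp\Big)^{-1},\qquad y_i=\frac{R_iX_i}{\sqrt n}.
\]
Here the $X_i\in\R^p$ are independent, the $R_i$ are weights, and $A\succeq tI$ is deterministic, with $t>0$. The output of these methods depends on forms such as $x\tp Gx$. To predict it we need their approximate value, and to assess its uncertainty we need their distribution.

El Karoui and K\"osters \cite{EK} studied these forms in two steps. Their Theorem 3.1 bounds the central moments of $x\tp Gx$ using only $b_L(k;X_i)=\sup_{|u|=1}\E|u\tp X_i|^k$. For a unit vector $x$ it gives
\begin{equation}\label{eq:EK}
\var(x\tp Gx)\le \frac{c}{t^4n^2}\sum_i R_i^4\,b_L(4;X_i).
\end{equation}
Their Theorem 3.2 compares the mean with its value for Gaussian data. The error is $O(n^{-1/2})$ for bounded weights, provided that also $\var(X_i\tp MX_i)=O(n)$ whenever $0\preceq M\preceq I$. This second assumption is geometric. For instance, it places the $X_i$ near a sphere.

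Concentration of quadratic forms has remained the standard hypothesis for dependent coordinates; see Bai and Zhou \cite{BZ} and Yaskov \cite{Ya} for its role in the Marchenko--Pastur theorem. Under such hypotheses, Louart \cite{Lo} obtains deterministic equivalents for heterogeneous observations, with error $n^{-1/2}$ for $x\tp Gx$. Young, Mont\'ufar and Sonthalia \cite{YMS} extend the comparison theorems of \cite{EK} to dependent blocks. Fan, Ma, Paquette and Wang \cite{FMPW}, and then Ma and Misiakiewicz \cite{MM}, extend the anisotropic local law of Knowles and Yin \cite{KY}. These results bound the fluctuation of $x\tp Gx$ but do not identify its law.

The law is known in structured models. Bai, Miao and Pan \cite{BMP} and Pan and Zhou \cite{PZ} treat linear images of vectors with independent entries. The closest result to ours is that of Yin and Zhou \cite{YZ}, who treat elliptical distributions. In these works $p/n$ converges and the limit is a centered Gaussian. For linear statistics of eigenvalues, more general dependence is allowed in \cite{YZ2}, again under conditions on quadratic forms.

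We determine the mean, the variance and the law of $x\tp Gx$ assuming only that $b_L(4;X_i)$, $n^{-1}\sum_iR_i^2$ and $1/t$ are bounded. There is no condition on quadratic forms or on $p$, and the observations need not be centered or identically distributed. The inequality \eqref{eq:EK} becomes an asymptotic formula, in which the geometry of the data appears explicitly.

Section 2 states the results and gives examples and heuristics. Section 3 contains the proofs. Section 4 describes some statistical consequences, and Section 5 concludes.

\section{Strategy and statement of the results}

\subsection{The quantities involved}

Let $y_1,\dots,y_n$ be independent random vectors in $\R^p$ and let $A\succ0$. Put
\[
\kappa_i=\sup_{u\tp Au=1}\big(\E(u\tp y_i)^4\big)^{1/2},\qquad \delta=\sum_i\kappa_i^2 .
\]
We exclude the trivial case $\delta=0$. Our only assumption is
\begin{equation}\label{eq:K}
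\sum_i\kappa_i\le K,
\end{equation}
where $K\ge1$. In the setting of the introduction, $\kappa_i\le R_i^2\,b_L(4;X_i)^{1/2}/(nt)$. So \eqref{eq:K} holds under the conditions stated there, and $\delta=O(1/n)$ if $n^{-1}\sum_iR_i^4$ is also bounded. Random weights that are independent of the $X_i$ can be conditioned on.

Let $Q$ be the positive definite solution of
\begin{equation}\label{eq:Q}
Q^{-1}=A+\sum_i\E\,\frac{y_iy_i\tp}{1+y_i\tp Qy_i}.
\end{equation}
This is a regularized population version of Maronna's equation for $M$-estimators of scatter \cite{Ma}. Set $w_i=y_i/(1+y_i\tp Qy_i)^{1/2}$, let $\nu_i$ be the law of $w_i$, and let $\nu=\sum_i\nu_i$. For a $p\times p$ matrix $N$, define
\[
\T N=\int (w\tp Nw)\,Qww\tp Q\,\nu(dw),\qquad \Gamma(N)=(1-\T)^{-1}(QNQ).
\]
Lemma \ref{lem:eq} shows that $Q$ exists and is unique, and that $1-\T$ is invertible. We also need the matrix
\[
B=\iint (w\tp Qz)^3\,Qwz\tp Q\,\nu(dw)\nu(dz).
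\]

We study $f=\tr(HG)$, where $H$ is symmetric and deterministic, and $A^{-1/2}HA^{-1/2}$ has nuclear norm at most one. The main example is $H=xx\tp$ with $x\tp A^{-1}x\le1$. General $H$ covers bilinear forms and their linear combinations. Define
\begin{align*}
\mu&=\tr\big[H\big(Q+(1-\T)^{-1}B\big)\big],\\
L&=-\sum_i(\ell_i-\E\ell_i),\qquad\text{where }\ \ell_i=w_i\tp\Gamma(H)w_i,\\
\tau^2&=2\iint (w\tp QHQz)^2\;w\tp\Gamma(zz\tp)w\;\nu(dw)\nu(dz),\\
\sigma^2&=\var L+\tau^2 .
\end{align*}

\subsection{The second-order behavior of the forms}

Let $Z$ be a standard normal variable independent of the data, and let $d_W$ be the Wasserstein distance of order one.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:K}. There is a constant $C$, depending only on $K$, such that $\sigma^2\le C\delta$ and the following hold for all $n$ and $p$.
\begin{enumerate}
\item[(a)] $|\E f-\mu|\le C\delta$.
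\item[(b)] $|\var f-\sigma^2|\le C\delta^{3/2}$.
\item[(c)] If $h\in C^3(\R)$ and $h',h'',h'''$ are bounded by one, then
\[
\Big|\E h\Big(\frac{f-\mu}{\sqrt\delta}\Big)-\E h\Big(\frac{L+\tau Z}{\sqrt\delta}\Big)\Big|\le C\sqrt\delta .
\]
If $\tau>0$, then also $d_W(f-\mu,\,L+\tau Z)\le C\delta^2/\tau^2$.
\end{enumerate}
\end{theorem}

When $\tau^2\asymp\delta\asymp1/n$, the last bound couples $f$ with $\mu+L+\tau Z$ to within $O(1/n)$ in $L^1$. The theorem also says when the limit is normal, and it turns the moment bounds of \cite[Theorem 3.1]{EK} into asymptotic equalities.

\begin{corollary}\label{cor:clt}
Consider a sequence of models with $K$ fixed, $\delta\to0$ and $\liminf\sigma^2/\delta>0$.
\begin{enumerate}
\item[(a)] We have $(f-\mu)/\sigma\Rightarrow N(0,1)$ if, for every $c>0$,
\[
\sigma^{-2}\sum_i\E\big[(\ell_i-\E\ell_i)^2\,\mathbf 1\{|\ell_i-\E\ell_i|>c\sigma\}\big]\to0 .
\]
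If $\max_i\kappa_i^2=o(\delta)$, as for identically distributed data with $n\to\infty$, this condition is also necessary.
\item[(b)] Let $k>2$ and suppose that $\rho=\delta^{-k/2}\sum_i\sup_{u\tp Au=1}\E|u\tp y_i|^{2k}\to0$. Then
\[
\E|f-\E f|^k=(1+o(1))\,\sigma^k\,\E|Z|^k .
\]
\end{enumerate}
\end{corollary}

The formula for the mean simplifies in the usual regime. Take $A=I$. The kernel $(w\tp Qz)^3$ is positive semidefinite, so $B\succeq0$. Since $Q\preceq I$ and $|Qz|\le1$ on the support of $\nu$,
\[
\tr B\le\tr(Q^{-1}B)=\iint(w\tp Qz)^4\,d\nu\,d\nu\le n\delta .
\]
Lemma \ref{lem:eq} then gives $\|(1-\T)^{-1}B-B\|\le Cn\delta^2$. Hence, in operator norm,
\begin{equation}\label{eq:simple}
\E G=Q+B+O(1/n)\qquad\text{when }\delta=O(1/n).
\end{equation}

\subsection{Three examples}

Throughout these examples $A=I$.

\step{The shift $B$ matters.} Let $\xi_0,\dots,\xi_d$ be independent uniform signs, and let
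\[
X=\xi_0\big(1,(\xi_a\xi_b)_{1\le a<b\le d}\big),\qquad p=n=1+\tbinom d2 .
\]
Let the $y_i$ be copies of $X/\sqrt n$, and take $f=G_{11}$. The vector $X$ is centered and isotropic, and $|X|^2=n$. Bonami's inequality states that $\E P^4\le81(\E P^2)^2$ for polynomials $P$ of degree two in independent signs. It gives $1/n\le\kappa_i\le9/n$.

Equation \eqref{eq:Q} yields the Marchenko--Pastur value $Q=qI$ with $q=(\sqrt5-1)/2$, and $w_i=\sqrt q\,y_i$. The matrix $\Gamma(H)$ is a combination of $H$ and $I$, so $L=0$. Since $\int(w\tp Qz)^2\nu(dz)=q^4$, summing a geometric series gives $n\tau^2=2q^{10}/(1-q^4)$. Finally,
\[
B_{11}=\frac{q^9}{n^2}\,\E\Big(1+\sum_{1\le a<b\le d}\xi_a\xi_b\Big)^3=\frac{q^9}{n^2}\Big(1+3\tbinom d2+6\tbinom d3\Big).
\]
Theorem \ref{thm:main} and \eqref{eq:simple} show that the limit is not centered:
\[
\sqrt n\,(G_{11}-q)\ \Rightarrow\ N\Big(2\sqrt2\,q^9,\ \frac{2q^{10}}{1-q^4}\Big).
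\]

\step{The limit need not be normal.} Let $p=1$, and let $y_i^2$ equal $n^{-1/2}$ with probability $1/n$ and zero otherwise. Then $\kappa_i=1/n$, $Q\to1$ and $\tau^2=O(n^{-2})$. So $\sqrt n(\mu-f)$ converges to a centered Poisson variable of parameter one.

\step{The exponents are optimal.} Let $p=n=1$ and $H=1$, and let $y_1^2$ be uniform on $\{0,\lambda\}$, with $\lambda\to0$. Then $\delta=\lambda^2/2$ and $Q=1-\lambda/2+3\lambda^2/4+O(\lambda^3)$, while $B$ and $\tau^2$ are $O(\lambda^4)$. It follows that
\[
\E f-\mu=-\lambda^2/4+O(\lambda^3),\qquad \var f-\sigma^2=\lambda^3/2+O(\lambda^4).
\]
So the powers of $\delta$ in (a) and (b) cannot be improved. Taking $h$ linear shows the same for the first bound in (c).

\subsection{Heuristics and general strategy}

This subsection is motivation and is not used in the proofs. Let $G_i$ be $G$ with $y_i$ left out. The usual argument freezes $G_i$ and replaces $y_i\tp G_iy_i$ by a trace, which requires a geometric assumption. We freeze $y_i$ instead. The variance bound of \cite{EK}, applied in the direction $y_i$, then replaces $y_i\tp G_iy_i$ by $y_i\tp(\E G)y_i$. This leads to \eqref{eq:Q}.

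In a formal expansion of $\E G$, the matrix $Q$ accounts for the noncrossing patterns of repeated indices. The first crossing pattern, $i,j,i,j$, produces $B$. As for the fluctuations, $L$ collects the effects of single observations. The Gaussian part comes from chains of two or more distinct observations, and the factor $2$ in $\tau^2$ counts the two directions of a chain.

The proof avoids this expansion. Its main step shows that the whole vector $Gx$ is approximately Gaussian, jointly with the vector obtained from a partly resampled data set. A covariance identity then gives the variance, and Stein's method gives the law. The use of resampling within Stein's method goes back to Chatterjee \cite{Ch}. A weighted concentration bound, Lemma \ref{lem:weighted}, lets us carry this out with four moments only.

\section{Proofs}

\paragraph{Notation.} Replacing $y_i$ by $A^{-1/2}y_i$ and $H$ by $A^{-1/2}HA^{-1/2}$ reduces us to $A=I$, and leaves $f,\mu,L,\tau$ and $\kappa_i$ unchanged. We assume $A=I$ from now on, so that $0\prec G\preceq I$.

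We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\|\cdot\|_r$ for the $L^r$ norm. Derivatives are measured by their norms as multilinear maps. The symbols $\E_i$ and $\cov_i$ integrate over $y_i$ alone. Constants $C$ and $O(\cdot)$ depend only on $K$. We put
\[
\eps=\sqrt\delta,\qquad\text{so that}\qquad \kappa_i\le\eps\le K,\qquad \sum_i\kappa_i^{3/2}\le\sqrt K\,\eps .
\]

\subsection{Setup and first estimates}

H\"older's inequality and the singular value decomposition give, for $m\le4$,
\begin{equation}\label{eq:mom}
\E\prod_{r=1}^m|y_i\tp b_r|\le\kappa_i^{m/2}\prod_{r=1}^m|b_r|,\qquad \|y_i\tp Ny_i\|_2\le\kappa_i\|N\|_* .
\end{equation}
The same bounds hold for $w_i$. We often apply them conditionally, to vectors and matrices that are independent of $y_i$.

Let $a_i=(1+y_i\tp G_iy_i)^{-1}$. The rank-one update formula and $G_i^2\preceq G_i$ give
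\begin{equation}\label{eq:rank}
G=G_i-a_iG_iy_iy_i\tp G_i,\qquad Gy_i=a_iG_iy_i,\qquad |a_iG_iy_i|\le1 .
\end{equation}
Hence, for vectors $b,c$ that do not depend on $y_i$,
\begin{equation}\label{eq:incr}
|(G-G_i)b|\le|y_i\tp G_ib|,\qquad \E_i\big(c\tp(G-G_i)b\big)^2\le\kappa_i^2|b|^2|c|^2 .
\end{equation}

We solve \eqref{eq:Q} by a contraction in Thompson's metric. A similar device is used for robust scatter estimators in \cite{LC}. For $P\succ0$ let
\[
\Omega(P)=\sum_i\E\frac{y_iy_i\tp}{1+y_i\tp Py_i},\qquad F(P)=(I+\Omega(P))^{-1}.
\]
Put $\theta=K/(1+K)$ and $\mathcal I=\{P:(1+K)^{-1}I\preceq P\preceq I\}$.

\begin{lemma}\label{lem:eq}
The map $F$ has a unique positive definite fixed point $Q$. It lies in $\mathcal I$, and
\[
\|P-Q\|\le(1+K)^2\|P-F(P)\|\qquad(P\in\mathcal I).
\]
The map $\T^m$ has norm at most $(1+K)\theta^m$, both for $\|\cdot\|$ and for $\|\cdot\|_*$. Moreover $\|\T N\|\le\delta\|N\|_*$.
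\end{lemma}

\begin{proof}
Since $0\preceq\Omega(P)\preceq KI$, the map $F$ takes values in $\mathcal I$. Let $d(P,P')$ be the least $r\ge0$ with $e^{-r}P'\preceq P\preceq e^rP'$. On $\mathcal I$,
\[
\|P-P'\|\le d(P,P')\le(1+K)\|P-P'\|.
\]
If $P\preceq cP'$ with $c\ge1$, then $\Omega(P)\succeq\Omega(P')/c$. For $0\le r\le K$, the weighted arithmetic-geometric mean inequality gives $1+r/c\ge(1+r)c^{-\theta}$. Thus $F(P)\preceq c^\theta F(P')$, and $F$ is a $\theta$-contraction for $d$. This gives existence, uniqueness and $d(P,Q)\le(1+K)\,d(P,F(P))$, hence the stability bound.

The map $\T$ preserves the positive semidefinite order and depends only on the symmetric part of its argument. We have $w\tp Qw\le1$ on the support of $\nu$, and $\int ww\tp d\nu=Q^{-1}-I\preceq\theta Q^{-1}$. Therefore
\[
\T Q\preceq\theta Q,\qquad \tr(Q^{-1}\T N)\le\theta\tr(Q^{-1}N)\quad(N\succeq0).
\]
A symmetric $N$ lies between $\pm(1+K)\|N\|Q$, so the first inequality gives the bound for $\|\cdot\|$. The second, applied to the positive and negative parts of $N$, gives the bound for $\|\cdot\|_*$. The last assertion follows from \eqref{eq:mom}.
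\end{proof}

In particular $|w|^2\le1+K$ on the support of $\nu$.

We will use two coupled samples. Fix $s\in[0,1]$. Independently for each $i$, let $y_i'=y_i$ with probability $s$, and otherwise let $y_i'$ be an independent copy of $y_i$. Then $G'$, $G_i'$, $a_i'$ and so on refer to the second sample. The next lemma is the Efron--Stein argument of \cite{EK}, applied to smooth functions.

\begin{lemma}\label{lem:conc}
Let $V$ be a list of at most three vectors of the form $Gb$ or $G'b$, with deterministic $|b|\le1$. Let $V_i$ be the same list formed with $G_i$ and $G_i'$. If the first two derivatives of $\phi$ are bounded by one on the ball of radius two, then
\[
\|\phi(V)-\E\phi(V)\|_2+\|\phi(V_i)-\E\phi(V)\|_2\le C\eps .
\]
\end{lemma}

\begin{proof}
We have $|\phi(V)-\phi(V_i)|\le|\nabla\phi(V_i)\cdot(V-V_i)|+|V-V_i|^2$. By \eqref{eq:incr} and \eqref{eq:mom}, the right side has $L^2$ norm at most $C\kappa_i$. The Efron--Stein inequality for the independent pairs $(y_i,y_i')$ gives $\var\phi(V)\le\sum_i\|\phi(V)-\phi(V_i)\|_2^2\le C\delta$. Both bounds follow.
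\end{proof}

Write
\[
\Delta=G-Q,\quad \Delta_i=G_i-Q,\quad \bar a_i=(1+y_i\tp Qy_i)^{-1},\quad \eta_i=|a_i-\bar a_i|(1+|y_i|^2).
\]
Let $\hat y_i=y_i/|y_i|$, or a fixed unit vector if $y_i=0$. Since $\bar a_i(1+|y_i|^2)\le1+K$,
\begin{equation}\label{eq:a}
|a_i-\bar a_i|\le(1+K)\,a_i\,|\hat y_i\tp\Delta_i\hat y_i|,\qquad |\bar a_iy_i|\le C,\qquad |a_iy_i-\bar a_iy_i|\le\eta_i .
\end{equation}

\begin{lemma}\label{lem:first}
For deterministic unit vectors $b,c$, we have $\|b\tp\Delta c\|_2+\|b\tp\Delta_ic\|_2\le C\eps$. Also $\E[\eta_i^2\mid y_i]\le C\delta$.
\end{lemma}

\begin{proof}
Let $P=\E G$. For unit $u$ we have $u\tp Gu\ge1/u\tp G^{-1}u$, so Jensen's inequality gives $P\in\mathcal I$. Put $\tilde a_i=(1+y_i\tp Py_i)^{-1}$. Then $|a_i-\tilde a_i|\le(1+K)|\hat y_i\tp(G_i-P)\hat y_i|$. Conditioning on $y_i$ and using Lemma \ref{lem:conc}, we get $\|a_i-\tilde a_i\|_2\le C\eps$.

Taking expectations in $I=G+\sum_ia_iy_iy_i\tp G_i$ yields
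\[
(I+\Omega(P))P-I=\sum_i\E[\tilde a_iy_iy_i\tp]\,\E(G-G_i)+\sum_i\E\big[(\tilde a_i-a_i)y_iy_i\tp G_i\big].
\]
The $i$th terms have norms at most $\kappa_i^2$ and $C\eps\kappa_i$. So $\|P-F(P)\|\le C\eps$, and Lemma \ref{lem:eq} gives $\|P-Q\|\le C\eps$. With Lemma \ref{lem:conc}, this proves the first assertion.

Next let $e=\hat y_i\tp\Delta_i\hat y_i$ and $M=\hat y_i\tp G_i^{-1}\hat y_i=1+\sum_{j\ne i}(\hat y_i\tp y_j)^2$. Given $y_i$, the variable $M$ has mean at most $1+K$ and variance at most $\delta$. From $\hat y_i\tp G_i\hat y_i\ge1/M$ we get $a_i(1+|y_i|^2)\le M$. Since $|e|\le1$, \eqref{eq:a} gives
\[
\eta_i\le CM|e|\le C|e|+C\,\big|M-\E[M\mid y_i]\big| .
\]
Both terms have conditional second moment at most $C\delta$.
\end{proof}

\subsection{A weighted concentration inequality}

The next bound does not follow from H\"older's inequality, because the case $m=4$ already uses all the available moments of $y_i$.

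\begin{lemma}\label{lem:weighted}
Fix $i$ and a unit vector $x$. Let $b,c$ be functions of $y_i$ of norm at most one. For $m\in\{2,4\}$,
\[
\E\big[(y_i\tp G_ix)^m\,(b\tp\Delta_ic)^2\big]\le C\delta\,\kappa_i^{m/2}.
\]
\end{lemma}

\begin{proof}
Put $U=y_i\tp G_ix$, $e=b\tp\Delta_ic$, $D=\E U^me^2$ and $D_0=\delta\kappa_i^{m/2}$. For $j\ne i$, let $U_j$ and $e_j$ be the same variables with $y_j$ also left out. Set $\alpha_j=U-U_j$ and $\beta_j=e-e_j$. Then $|e|,|e_j|,|\beta_j|\le1$ and $\E_j\beta_j^2\le\kappa_j^2$. Integrating first over $y_i$ and then over $y_j$, we obtain from \eqref{eq:mom} and \eqref{eq:incr}
\begin{equation}\label{eq:alpha}
\E U^m,\ \E U_j^m\le\kappa_i^{m/2},\qquad \E\alpha_j^4\le\kappa_i^2\kappa_j^2,\qquad \E U_j^{m-2}\alpha_j^2\le\kappa_i^{m/2}\kappa_j .
\end{equation}

We have $\E\alpha_j^me^2\le CD_0$. For $m=4$ this follows from $|e|\le1$. For $m=2$ it follows from Cauchy--Schwarz and $\|e^2\|_2\le\|e\|_2\le C\eps$. Since $U_j^me_j^2\le C(U_j^m\beta_j^2+U^me^2+\alpha_j^me^2)$, we conclude that
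\begin{equation}\label{eq:Dj}
\E U_j^me_j^2\le C(D+D_0).
\end{equation}

Write $e-\E[e\mid y_i]=\sum_{j\ne i}\xi_j$, where $\xi_j=\E[\beta_j-\E_j\beta_j\mid y_i,y_1,\dots,y_j]$. These martingale differences satisfy $\E_j\xi_j=0$, $|\xi_j|\le2$ and $\E_j\xi_j^2\le\kappa_j^2$. Thus
\[
D=\E\big[\E[e\mid y_i]\,U^me\big]+\sum_{j\ne i}\E\big[\xi_j(U^me-U_j^me_j)\big].
\]
The first term is at most $C\sqrt{D_0D}$, because $|\E[e\mid y_i]|\le C\eps$. In the sum,
\[
|U^me-U_j^me_j|\le C\big(U_j^m|\beta_j|+\alpha_j^m+|U_j|^{m-1}|\alpha_je_j|\big).
\]
We multiply by $|\xi_j|$ and take expectations. The first two terms contribute at most $C\kappa_j^2\kappa_i^{m/2}$; for the second, use Cauchy--Schwarz if $m=2$ and $|\xi_j|\le2$ if $m=4$. By \eqref{eq:alpha} and \eqref{eq:Dj}, the third contributes at most
\[
C\big(\E\xi_j^2U_j^me_j^2\big)^{1/2}\big(\E U_j^{m-2}\alpha_j^2\big)^{1/2}\le C\kappa_j^{3/2}\kappa_i^{m/4}(D+D_0)^{1/2}.
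\]
Summing over $j$ gives $D\le CD_0+C\sqrt{D_0(D+D_0)}$. As $D$ is finite, $D\le CD_0$.
\end{proof}

\subsection{On the distribution of the vector $Gx$}

We first record an identity that will be used four times. Let $\Omega_i=\E w_iw_i\tp$, so that $\|\Omega_i\|\le\kappa_i$ and $\Delta=\sum_iQ(\Omega_i-y_iy_i\tp)G$. Let $P$ and $P_i$ be bounded random matrices, with $P_i$ depending only on the pairs $(y_j,y_j')$, $j\ne i$. Then $\E\tr(Q\Omega_iG_iP_i)=\E\,\bar a_iy_i\tp G_iP_iQy_i$, and \eqref{eq:rank} gives
\begin{multline}\label{eq:loop}
\E\tr(\Delta P)=\sum_i\E\tr\big(Q\Omega_i(GP-G_iP_i)\big)+\sum_i\E(\bar a_i-a_i)\,y_i\tp G_iP_iQy_i\\
-\sum_i\E\,a_i\,y_i\tp G_i(P-P_i)Qy_i .
\end{multline}
Suppose that $\|P_i\|_*\le C$ and $\E\|P-P_i\|_*\le C\sqrt{\kappa_i}$. By \eqref{eq:incr}, $\E\|GP-G_iP_i\|_*\le C\sqrt{\kappa_i}$, so the terms of the first sum are $O(\kappa_i^{3/2})$. Those of the second are $O(\eps\kappa_i)$ by Lemma \ref{lem:first}. In this case, therefore,
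\begin{equation}\label{eq:loop2}
\E\tr(\Delta P)=-\sum_i\E\,a_i\,y_i\tp G_i(P-P_i)Qy_i+O(\eps).
\end{equation}

Let $\Gamma_s(N)=(1-s\T)^{-1}(QNQ)$. For $|x|,|x'|\le1$, let $(\zeta,\zeta')$ be jointly Gaussian with mean $(Qx,Qx')$ and
\[
\E\zeta\zeta\tp=\Gamma(xx\tp),\qquad \E\zeta'{\zeta'}\tp=\Gamma(x'{x'}\tp),\qquad \E\zeta{\zeta'}\tp=\Gamma_s(x{x'}\tp).
\]
Such a pair exists. Indeed, with $b=Qx$ and $c=Qx'$, the required covariance is
\[
\mathsf C=\sum_{m\ge1}\begin{pmatrix}\T^m(bb\tp)&s^m\T^m(bc\tp)\\ s^m\T^m(cb\tp)&\T^m(cc\tp)\end{pmatrix}.
\]
For $s=1$ each summand is positive semidefinite, because $\T N=\int(Qww\tp)N(Qww\tp)\tp d\nu$. For general $s$ it is a convex combination of that matrix and its block diagonal part. By Lemma \ref{lem:eq}, $\tr\mathsf C\le C$.

\begin{proposition}\label{prop:gauss}
Let $\phi$ be a polynomial of degree at most four on $\R^{2p}$, bounded by one on the unit ball. Then
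\[
\|\phi(Gx,G'x')-\E\phi(\zeta,\zeta')\|_2\le C\eps .
\]
The same bound holds with $G_i,G_i'$ in place of $G,G'$.
\end{proposition}

\begin{proof}
Restriction to lines and polarization show that the derivatives of $\phi$ at $z$ are bounded by an absolute constant times $(1+|z|)^4$. By Lemma \ref{lem:conc}, it therefore suffices to compare expectations.

Write $V=(v,v')=(Gx,G'x')$ and $V_i=(v_i,v_i')=(G_ix,G_i'x')$. Let $\omega_i=|y_i\tp v_i|+|{y_i'}\tp v_i'|$. Then $|V-V_i|\le\omega_i$ and $\|\omega_i\|_4\le2\sqrt{\kappa_i}$.

\step{An approximate integration by parts.} Let $\Phi:\R^{2p}\to\R^p$ and its first three derivatives be bounded by $C$ on the ball of radius two. Let $J_1,J_2$ be its Jacobians in the two arguments. We claim that
\begin{equation}\label{eq:ibp}
\E\,\Phi(V)\tp(v-Qx)=\tr\big(\T(\E vv\tp)\,\E J_1(V)\big)+s\tr\big(\T(\E v{v'}\tp)\,\E J_2(V)\big)+O(\eps).
\end{equation}
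Apply \eqref{eq:loop2} with $P=x\Phi(V)\tp$ and $P_i=x\Phi(V_i)\tp$. The left side of \eqref{eq:ibp} becomes
\[
-\sum_i\E\,(y_i\tp v_i)\,(a_iy_i)\tp Q\big(\Phi(V)-\Phi(V_i)\big)+O(\eps).
\]
Expand $\Phi$ to first order at $V_i$. The remainder is at most $C\min(\omega_i,\omega_i^2)$, and $|a_iy_i|\le C+\eta_i$. So the remainder contributes at most $C\,\E(\omega_i^3+\eta_i\omega_i^2)\le C(\kappa_i^{3/2}+\eps\kappa_i)$, which sums to $O(\eps)$. By \eqref{eq:rank}, the linear terms are
\begin{equation}\label{eq:linear}
\E\,(y_i\tp v_i)^2\,(a_iy_i)\tp QJ_1(V_i)G_i(a_iy_i)+\E\,(y_i\tp v_i)({y_i'}\tp v_i')\,(a_iy_i)\tp QJ_2(V_i)G_i'(a_i'y_i').
\end{equation}

Consider the second term. First replace $a_iy_i$ by $\bar a_iy_i$, using $|a_i'G_i'y_i'|\le1$. Then replace $a_i'y_i'$ by $\bar a_i'y_i'$, using $|\bar a_iy_i|\le C$. The cost is at most $C\,\E(\eta_i+\eta_i')\omega_i^2\le C\eps\kappa_i$. When $y_i'$ is an independent copy, integration over $(y_i,y_i')$ gives $v_i\tp\Omega_iQJ_2(V_i)G_i'\Omega_iv_i'=O(\kappa_i^2)$. What remains is
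\[
s\int\E\big[(w\tp v_i)(w\tp v_i')\;w\tp QJ_2(V_i)G_i'w\big]\,\nu_i(dw).
\]
For fixed $w$, Lemma \ref{lem:conc} shows that the last factor is within $C\eps$ in $L^2$ of the number $w\tp Q\,\E[J_2(V)G']\,w$. By Cauchy--Schwarz, substituting this number costs $C\eps\kappa_i$. Next, $\|\E v_i{v_i'}\tp-\E v{v'}\tp\|_*\le C\sqrt{\kappa_i}$, so replacing $v_i,v_i'$ by $v,v'$ costs $C\kappa_i^{3/2}$. The sum over $i$ is therefore
\[
s\,\E\tr\big(G'NQJ_2(V)\big)+O(\eps),\qquad N=Q^{-1}\,\T(\E v{v'}\tp)\,Q^{-1}.
\]

The matrix $N$ is symmetric, with $\|N\|_*\le C$ and $\|N\|\le C\delta$. Hence $\|N\|_F\le C\eps$, and \eqref{eq:mom} gives $\||NG_i'y_i'|\|_4\le C\eps\sqrt{\kappa_i}$. Apply \eqref{eq:loop2} to the second sample, with $P=NQJ_2(V)$ and $P_i=NQJ_2(V_i)$. Its $i$th term is bounded by
\[
C\,\E(1+\eta_i')\,\omega_i\,|NG_i'y_i'|\le C\eps\kappa_i .
\]
So $G'$ may be replaced by $Q$ at a cost $O(\eps)$. This gives the second trace in \eqref{eq:ibp}. The same steps, with $G$ in place of $G'$ and no independent case, turn the first term of \eqref{eq:linear} into the first trace.

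\step{Second moments.} Take $\Phi(z,z')=Mz'$ in \eqref{eq:ibp}, with $\|M\|\le1$ arbitrary. Lemma \ref{lem:first} gives $|\E v'-Qx'|\le C\eps$, so by duality
\[
\big\|(1-s\T)\,\E v{v'}\tp-Qx{x'}\tp Q\big\|_*\le C\eps .
\]
By Lemma \ref{lem:eq}, $\|\E v{v'}\tp-\Gamma_s(x{x'}\tp)\|_*\le C\eps$. The choice $\Phi(z,z')=Mz$ likewise gives $\|\E vv\tp-\Gamma(xx\tp)\|_*\le C\eps$.

Insert these values in \eqref{eq:ibp}, and add the identity obtained by exchanging the two samples. With $\mathsf m=(Qx,Qx')$, we get for maps $\Phi:\R^{2p}\to\R^{2p}$ obeying the same bounds
\begin{equation}\label{eq:ibp2}
\E\,\Phi(V)\tp(V-\mathsf m)=\tr\big(\mathsf C\,\E\nabla\Phi(V)\big)+O(\eps).
\end{equation}

\step{Interpolation.} Let $\Xi\sim N(0,\mathsf C)$ be independent of $V$. For $0\le r\le1$ set
\[
\Phi_r(z)=\E\nabla\phi\big(\mathsf m+\sqrt r(z-\mathsf m)+\sqrt{1-r}\,\Xi\big).
\]
Since $\tr\mathsf C\le C$, these maps are admissible in \eqref{eq:ibp2}. Gaussian integration by parts gives
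\[
\frac{d}{dr}\,\E\phi\big(\mathsf m+\sqrt r(V-\mathsf m)+\sqrt{1-r}\,\Xi\big)
=\frac{\E\,\Phi_r(V)\tp(V-\mathsf m)-\tr\big(\mathsf C\,\E\nabla\Phi_r(V)\big)}{2\sqrt r}.
\]
The right side is $O(\eps/\sqrt r)$. Integration over $(0,1)$ completes the proof.
\end{proof}

\subsection{On the mean: proof of Theorem \ref{thm:main}(a)}

By Lemma \ref{lem:eq}, it suffices to show that $\|(1-\T)\E\Delta-B\|\le C\delta$. Fix unit vectors $u$ and $x$.

\step{First expansion.} Use \eqref{eq:loop} with $P=P_i=xu\tp$. The first sum is $O(\delta)$ by \eqref{eq:incr}, and the third vanishes. Since $\bar a_i-a_i=a_i\,w_i\tp\Delta_iw_i$,
\[
\E\,u\tp\Delta x=\sum_i\E\,a_i\,(u\tp Qy_i)(y_i\tp G_ix)(w_i\tp\Delta_iw_i)+O(\delta).
\]
By Lemmas \ref{lem:first} and \ref{lem:weighted}, replacing $a_i$ by $\bar a_i$ costs at most
\[
\|\eta_i\,u\tp Qy_i\|_2\;\|(y_i\tp G_ix)(w_i\tp\Delta_iw_i)\|_2\le C\delta\kappa_i .
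\]
The $i$th term is then
\[
\int(u\tp Qw)\,\E\big[(w\tp Qx)(w\tp\Delta_iw)+(w\tp\Delta_ix)(w\tp\Delta_iw)\big]\,\nu_i(dw).
\]
Now replace $\Delta_i$ by $\Delta$, for fixed $w$. By \eqref{eq:incr} and Lemma \ref{lem:first}, this costs $C\kappa_i^2$ in the first product and $C\eps\kappa_i^{3/2}$ in the second. Summing, we find
\begin{equation}\label{eq:mean1}
u\tp\big[(1-\T)\E\Delta\big]x=\E\,x\tp\Delta\Psi+O(\delta),\qquad \Psi=\int(u\tp Qw)(w\tp\Delta w)\,w\,\nu(dw).
\end{equation}

\step{Second expansion.} Since $\int ww\tp d\nu\preceq KI$, every scalar function $c$ satisfies
\begin{equation}\label{eq:bessel}
\Big|\int c(w)\,w\,\nu(dw)\Big|^2\le K\int c^2\,d\nu .
\end{equation}
Define $\Psi_j$ as $\Psi$, with $\Delta_j$ in place of $\Delta$. Then \eqref{eq:bessel} gives $\||\Psi_j|\|_2\le C\eps$ and $\||\Psi-\Psi_j|\|_2\le C\kappa_j$.

Use \eqref{eq:loop} with $P=\Psi x\tp$ and $P_j=\Psi_jx\tp$. The terms of the first sum are $O(\kappa_j^2+\eps\kappa_j^{3/2})$, and those of the second are $O(\delta\kappa_j)$. Computing $\Psi-\Psi_j$ from \eqref{eq:rank}, we obtain
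\[
\E\,x\tp\Delta\Psi=\sum_j\E\int a_j^2\,(u\tp Qw)(x\tp Qy_j)(w\tp G_jy_j)^3\,\nu(dw)+O(\delta).
\]
By Cauchy--Schwarz, the cost of replacing $a_j^2$ by $\bar a_j^2$ is at most
\[
\Big(\sum_j\E\!\int(u\tp Qw)^2(w\tp G_jy_j)^2d\nu\Big)^{1/2}
\Big(\sum_j\E\!\int(a_j^2-\bar a_j^2)^2(x\tp Qy_j)^2(w\tp G_jy_j)^4d\nu\Big)^{1/2}.
\]
The first factor is $O(1)$, by integration over $y_j$ first. In the second we use $\int(w\tp G_jy_j)^4d\nu\le\delta|y_j|^4$ and $|a_j^2-\bar a_j^2|\,|y_j|^2\le2\eta_j$. Lemma \ref{lem:first} then shows that it is $O(\delta)$. Hence
\begin{equation}\label{eq:mean2}
\E\,x\tp\Delta\Psi=\sum_{i,j}\iint(u\tp Qw)(x\tp Qz)\,\E(w\tp G_jz)^3\,\nu_i(dw)\nu_j(dz)+O(\delta).
\end{equation}

\step{Gaussian computations.} Let $\Lambda(w,z)=\sum_{m\ge1}w\tp\T^m(Qzz\tp Q)w$. With $\chi(w)=(Q^{1/2}w)^{\otimes2}$ and $\mathsf T=\int\chi\chi\tp d\nu\succeq0$, the $m$th term equals $\chi(w)\tp\mathsf T^m\chi(z)$. So $\Lambda$ is a symmetric positive semidefinite kernel. By Lemma \ref{lem:eq}, it is bounded by $C\delta$ on the support of $\nu$.

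If $\zeta$ is the Gaussian vector attached to $Gz$, then $w\tp\zeta$ has mean $w\tp Qz$ and variance $\Lambda(w,z)$. Accordingly, consider the symmetric function
\[
D_j(w,z)=\E(w\tp G_jz)^3-(w\tp Qz)^3-3(w\tp Qz)\Lambda(w,z).
\]
For fixed $z$, apply Proposition \ref{prop:gauss} to the cubic $b\mapsto\int(u\tp Qw)(w\tp b)^3\nu_i(dw)$, which is bounded by $\kappa_i^2$ on the unit ball. Since $|z|\le C$, homogeneity gives
\[
\Big|\int(u\tp Qw)D_j(w,z)\,\nu_i(dw)\Big|\le C\eps\kappa_i^2 .
\]
By symmetry, $|\int(x\tp Qz)D_j(w,z)\nu_j(dz)|\le C\eps\kappa_j^2$ for fixed $w$. The contribution of $D_j$ to the $(i,j)$ term of \eqref{eq:mean2} is thus at most
\[
C\eps\min\big(\kappa_i^2\kappa_j^{1/2},\ \kappa_i^{1/2}\kappa_j^2\big)\le C\eps\,\kappa_i^{3/2}\kappa_j .
\]
These contributions sum to $O(\delta)$.

Finally, write $\Lambda(w,z)=\sum_rc_r(w)c_r(z)$, where $\sum_rc_r^2\le C\delta$. By \eqref{eq:bessel} and Cauchy--Schwarz, the contribution of $(w\tp Qz)\Lambda(w,z)$ to \eqref{eq:mean2} is at most
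\[
\sum_r\Big|\int(u\tp Qw)c_r(w)\,w\,d\nu\Big|\;\Big|\int(x\tp Qz)c_r(z)\,z\,d\nu\Big|\le C\delta .
\]
The remaining term $(w\tp Qz)^3$ gives $u\tp Bx$. In view of \eqref{eq:mean1}, this proves (a). \qed

\subsection{On the variance: proof of Theorem \ref{thm:main}(b)}

Write $H=\sum_k\lambda_kx_kx_k\tp$, with unit vectors $x_k$ and $\sum_k|\lambda_k|\le1$. Set
\[
W=f-\E f-L,\qquad d_i=\ell_i-a_i\,y_i\tp G_iHG_iy_i,\qquad r_i=\ell_i-w_i\tp G_iHG_iw_i .
\]
By \eqref{eq:rank}, $W-d_i$ does not depend on $y_i$. Neither does $L+\ell_i$.

\step{Size of the increments.} By \eqref{eq:mom}, the variables $\ell_i,d_i,r_i$ have $L^2$ norms at most $C\kappa_i$. We claim that
\begin{equation}\label{eq:dr}
\|d_i-r_i\|_2\le C\eps\kappa_i,\qquad \E\,r_i^2(|r_i|+|\ell_i|)\le C\delta\kappa_i^2 .
\end{equation}
The first bound follows from \eqref{eq:a} and Lemma \ref{lem:weighted} with $m=4$. For the second, put
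\[
e_k=w_i\tp\Delta_ix_k,\qquad U_k=|y_i\tp G_ix_k|+|y_i\tp Qx_k|,\qquad S=|w_i\tp\T(\Gamma(H))w_i| .
\]
Lemma \ref{lem:eq} gives $S\le C\delta$ and $\|S\|_2\le C\kappa_i$. Since $\Gamma(H)=QHQ+\T(\Gamma(H))$,
\[
r_i^2\le2\sum_k|\lambda_k|e_k^2U_k^2+C\delta S,\qquad |r_i|+|\ell_i|\le2\sum_l|\lambda_l|U_l^2+2S .
\]
By Lemma \ref{lem:weighted}, and by Lemma \ref{lem:first} applied given $y_i$, both $\E e_k^2U_l^4$ and $\E e_k^2S^2$ are at most $C\delta\kappa_i^2$. Also $\E U_l^4+\E S^2\le C\kappa_i^2$. Multiplying the two displayed inequalities and using $2ab\le a^2+b^2$ proves the claim.

\step{A covariance identity.} Let $d_i^*,r_i^*$ be defined as $d_i,r_i$, with $G_i'$ in place of $G_i$ (also inside $a_i$) but with the same $y_i$. For every square-integrable function $Y$ of the first sample,
\begin{equation}\label{eq:cov}
\E WY=\int_0^1\sum_i\E\cov_i(d_i^*,Y)\,ds .
\end{equation}
This is a form of the identity used in \cite{Ch}. To prove it, let $W'$ be $W$ computed from the second sample, and give each index its own agreement probability $s_i$. Then $\E W'Y$ is affine in each $s_i$, with partial derivative $\E\cov_i(d_i^*,Y)$. It equals $0$ when all $s_i=0$ and $\E WY$ when all $s_i=1$. Integration along the diagonal gives \eqref{eq:cov}.

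\step{Evaluation of the conditional covariances.} For a deterministic function $\psi$ of $y_i$,
\begin{equation}\label{eq:orth}
\|\E_ir_i^*\|_2\le C\eps\kappa_i,\qquad \|\cov_i(r_i^*,\psi)\|_2\le C\eps\kappa_i\|\psi\|_2 .
\end{equation}
Indeed, both quantities have the form $\tr N(\Gamma(H)-G_i'HG_i')$ with $N$ deterministic. In the first case $\|N\|\le\kappa_i$, and in the second $\|N\|\le\kappa_i\|\psi\|_2$. Proposition \ref{prop:gauss}, applied to $z\mapsto z\tp Nz$ and each $x_k$, gives \eqref{eq:orth}.

Next, $\E_ir_ir_i^*=\sum_{k,l}\lambda_k\lambda_l\,\phi_{kl}(G_ix_k,G_i'x_l)$, where
\[
\phi_{kl}(z,z')=\int\big((w\tp z)^2-w\tp\Gamma(x_kx_k\tp)w\big)\big((w\tp z')^2-w\tp\Gamma(x_lx_l\tp)w\big)\,\nu_i(dw).
\]
This quartic is bounded by $C\kappa_i^2$ on the unit ball. Jointly normal scalars satisfy $\cov(\xi_1^2,\xi_2^2)=2(\E\xi_1\xi_2)^2-2(\E\xi_1\E\xi_2)^2$. So Proposition \ref{prop:gauss} and \eqref{eq:orth} yield
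\begin{equation}\label{eq:gamma}
\|\cov_i(r_i^*,r_i)-\gamma_i(s)\|_1\le C\eps\kappa_i^2,
\end{equation}
where
\[
\gamma_i(s)=2\sum_{k,l}\lambda_k\lambda_l\int\Big[\big(w\tp\Gamma_s(x_kx_l\tp)w\big)^2-\big(w\tp\Gamma_0(x_kx_l\tp)w\big)^2\Big]\nu_i(dw).
\]
Lemma \ref{lem:eq} gives $\|(\Gamma_s-\Gamma_0)(x_kx_l\tp)\|\le C\delta$. Factoring the difference of squares, we get
\begin{equation}\label{eq:gsize}
|\gamma_i(s)|\le C\delta\kappa_i .
\end{equation}

Let $\mathcal K$ be the self-adjoint operator on $L^2(\nu)$ with kernel $(w\tp Qz)^2$, and let $\varphi_{kl}(w)=(w\tp Qx_k)(w\tp Qx_l)$. Then $w\tp\Gamma_s(x_kx_l\tp)w=\sum_{m\ge0}s^m\mathcal K^m\varphi_{kl}(w)$. The squared $L^2(\nu)$ norm of this function is $\sum_m(m+1)s^m\langle\varphi_{kl},\mathcal K^m\varphi_{kl}\rangle$. Therefore
\begin{equation}\label{eq:tau}
\int_0^1\sum_i\gamma_i(s)\,ds=2\sum_{k,l}\lambda_k\lambda_l\sum_{m\ge1}\langle\varphi_{kl},\mathcal K^m\varphi_{kl}\rangle=\tau^2 .
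\end{equation}
The last equality holds because $\sum_{m\ge1}\mathcal K^m$ has kernel $w\tp\Gamma(zz\tp)w$, and because
\[
\sum_{k,l}\lambda_k\lambda_l\,\varphi_{kl}(w)\varphi_{kl}(z)=(w\tp QHQz)^2.
\]
In particular $\tau^2\le C\delta$, and so $\sigma^2\le C\delta$.

\step{Conclusion.} Take $Y=W$ and $Y=L$ in \eqref{eq:cov}. The summands are $\E\cov_i(d_i^*,d_i)$ and $-\E\cov_i(d_i^*,\ell_i)$. By \eqref{eq:dr}, replacing $d_i,d_i^*$ by $r_i,r_i^*$ costs $C\eps\kappa_i^2$. Then \eqref{eq:orth}, \eqref{eq:gamma} and \eqref{eq:tau} give
\[
\E W^2=\tau^2+O(\eps^3),\qquad \E WL=O(\eps^3).
\]
Since $f-\E f=L+W$, this proves (b). \qed

\subsection{On the law: proof of Theorem \ref{thm:main}(c)}

\step{A Stein identity.} Let $g\in C^2(\R^2)$ be bounded by one, together with its first and second partial derivatives. We show that
\begin{equation}\label{eq:stein}
\Big|\E\Big[\frac W\eps\,g\Big(\frac W\eps,\frac L\eps\Big)\Big]-\frac{\tau^2}{\delta}\,\E\,\partial_1g\Big(\frac W\eps,\frac L\eps\Big)\Big|\le C\eps .
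\end{equation}
The random function
\[
g_i(\alpha,\beta)=g\Big(\frac{W-d_i}{\eps}+\alpha,\ \frac{L+\ell_i}{\eps}-\beta\Big)
\]
does not depend on $y_i$. By \eqref{eq:cov} and \eqref{eq:tau}, it suffices to prove
\begin{equation}\label{eq:each}
\E\cov_i\big(d_i^*,\,g_i(d_i/\eps,\ell_i/\eps)\big)=\frac{\gamma_i(s)}{\eps}\,\E\,\partial_1g(W/\eps,L/\eps)+O(\kappa_i^2).
\end{equation}

We may subtract $g_i(0,0)$ inside the covariance, after which its second argument has $L^2$ norm at most $C\kappa_i/\eps$. So by \eqref{eq:dr}, replacing $d_i,d_i^*$ by $r_i,r_i^*$ costs $O(\kappa_i^2)$. Taylor's formula gives
\begin{gather*}
g_i(r_i/\eps,\ell_i/\eps)=g_i(0,\ell_i/\eps)+\partial_1g_i(0,0)\,\frac{r_i}\eps+\mathcal R_i,\\
|\mathcal R_i|\le C\min\Big(\frac{|r_i|}\eps,\ \frac{|r_i|(|r_i|+|\ell_i|)}\delta\Big).
\end{gather*}
We treat these three terms in reverse order.

The pairs $(r_i^*,\ell_i)$ and $(r_i,\ell_i)$ have the same law. Hence \eqref{eq:dr} and \eqref{eq:orth} give
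\[
\E|\cov_i(r_i^*,\mathcal R_i)|\le\E|r_i^*\mathcal R_i|+\|\E_ir_i^*\|_2\,\|\mathcal R_i\|_2\le C\kappa_i^2 .
\]

By \eqref{eq:gamma}, the middle term contributes $\eps^{-1}\gamma_i(s)\,\E\partial_1g_i(0,0)+O(\kappa_i^2)$. The expectation here differs from $\E\partial_1g(W/\eps,L/\eps)$ by $O(\kappa_i/\eps)$. By \eqref{eq:gsize}, we obtain the right side of \eqref{eq:each}.

It remains to show that the first term contributes $O(\kappa_i^2)$. We cannot apply \eqref{eq:orth} directly, because $g_i$ is random. However, $\frac12e^{-|u|}$ is the Green function of $1-d^2/du^2$, so
\[
g_i(0,\ell_i/\eps)-g_i(0,0)=\frac12\int_\R(g_i-\partial_2^2g_i)(0,u)\,\psi_u\,du,\qquad \psi_u=e^{-|\ell_i/\eps-u|}-e^{-|u|}.
\]
Each $\psi_u$ is a deterministic function of $y_i$, and its coefficient is bounded and does not depend on $y_i$. Treating $|\beta|\le1$ and $|\beta|>1$ separately, one has
\[
\int_\R(1+u^2)\big(e^{-|\beta-u|}-e^{-|u|}\big)^2du\le C\beta^2 .
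\]
Cauchy--Schwarz with the weight $1+u^2$ then gives $\int\|\psi_u\|_2\,du\le C\|\ell_i\|_2/\eps\le C\kappa_i/\eps$. By \eqref{eq:orth},
\[
\E\big|\cov_i\big(r_i^*,g_i(0,\ell_i/\eps)\big)\big|\le C\eps\kappa_i\int\|\psi_u\|_2\,du\le C\kappa_i^2 .
\]
This proves \eqref{eq:each}, and hence \eqref{eq:stein}.

\step{Choice of $g$.} Let $\bar\tau=\tau/\eps\le C$. For $h\in C^3$ with bounded $h',h'',h'''$, put
\[
g(\alpha,\beta)=\int_0^1\E\,h'\big(r\alpha+\sqrt{1-r^2}\,\bar\tau Z+\beta\big)\,dr .
\]
Differentiating $\E h(r\alpha+\sqrt{1-r^2}\,\bar\tau Z+\beta)$ in $r$ and integrating by parts in $Z$ shows that
\[
\alpha g-\bar\tau^2\partial_1g=h(\alpha+\beta)-\E h(\bar\tau Z+\beta).
\]
If $h',h'',h'''$ are bounded by one, then $g$ is admissible in \eqref{eq:stein}. This gives the first bound in (c) with $\E f$ in place of $\mu$, and (a) allows the change of centering.

For the second bound, mollification lets us assume that $h$ is as above with only $|h'|\le1$. Then $|g|\le1$. Integration by parts in $Z$ bounds $|\E h''|$ and $|\E h'''|$, at the argument used in $g$, by $C\bar\tau^{-1}(1-r^2)^{-1/2}$ and $C\bar\tau^{-2}(1-r^2)^{-1}$. So the first derivatives of $g$ are $O(\bar\tau^{-1})$.

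The bounded solution of the standard normal Stein equation with a Lipschitz test function has second derivative at most twice the Lipschitz constant \cite[Lemma 2.4]{CGS}. After scaling, $|\partial_1^2g|\le2\bar\tau^{-2}$. The derivatives $\partial_1\partial_2g$ and $\partial_2^2g$ differ from $\partial_1^2g$ by integrals of $\E h'''$ against $r-r^2$ and $1-r^2$. So they too are $O(\bar\tau^{-2})$. Now \eqref{eq:stein} gives $d_W(f-\E f,L+\tau Z)\le C\eps^2/\bar\tau^2=C\delta^2/\tau^2$. Part (a) and $\tau^2\le C\delta$ complete the proof. \qed

\subsection{Proof of Corollary \ref{cor:clt}}

Since $\sigma^2\asymp\delta$, Theorem \ref{thm:main}(c) shows that $(f-\mu)/\sigma$ and $(L+\tau Z)/\sigma$ have the same weak limits. Write $\tau Z$ as a sum of $\lceil1/\delta\rceil$ independent normal variables of equal variance. Part (a) is then the Lindeberg--Feller theorem. Feller's negligibility condition, needed for the converse, follows from $\var\ell_i\le C\kappa_i^2$.

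In (b), we have $\sum_i\E|\ell_i|^k\le C^k\rho\,\delta^{k/2}$. So Lindeberg's condition holds, and $(f-\E f)/\sigma\Rightarrow Z$. It remains to control the tails of $Y=|f-\E f|/\eps$.

We use Burkholder's inequality \cite[Theorem 21.1]{Bu}. Let $\Phi$ be continuous and increasing, with $\Phi(0)=0$ and $\Phi(2u)\le c_1\Phi(u)$. Then martingale differences $\xi_i$ satisfy
\[
\E\,\Phi\Big(\Big|\sum_i\xi_i\Big|\Big)\le c_2\,\E\,\Phi\Big(\Big(\sum_i\E[\xi_i^2\mid\mathcal F_{i-1}]\Big)^{1/2}\Big)+c_2\sum_i\E\,\Phi(|\xi_i|),
\]
where $c_2$ depends only on $c_1$. For the Doob martingale of $f/\eps$, \eqref{eq:rank} shows that the conditional variances sum to at most one and that $\sum_i\E|\xi_i|^k\le2^k\rho$. Taking $\Phi(u)=\min(u^{k+1},u^k/\rho)$ gives $\E\Phi(Y)\le C_k$. Therefore
\[
\E\big[Y^k\mathbf 1\{Y>M\}\big]\le C_k(M^{-1}+\rho),
\]
and the $k$th absolute moments converge. \qed

\section{Consequences for statistical problems}

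We keep the normalization $A=I$.

\subsection{When covariances suffice}

Let $\Sigma_i=\E y_iy_i\tp$. The classical deterministic equivalent $Q_0$ solves
\[
Q_0^{-1}=I+\sum_i\frac{\Sigma_i}{1+\tr\Sigma_iQ_0}.
\]
It lies in $\mathcal I$. Lemma \ref{lem:eq} and Cauchy--Schwarz give
\[
\|Q-Q_0\|\le C\sum_i\kappa_i\min\big\{1,\ \var(y_i\tp Q_0y_i)^{1/2}\big\}.
\]
So the invariance principle of \cite[Theorem 3.2]{EK} needs concentration of just one quadratic form in each observation. When that form is not concentrated, $Q$ remains a valid approximation.

\subsection{Realized risk}

An allocation $Gx$ has risk $x\tp G\Sigma Gx$ under a covariance matrix $\Sigma$. Proposition \ref{prop:gauss} gives
\[
\big\|x\tp G\Sigma Gx-\tr\big(\Sigma\,\Gamma(xx\tp)\big)\big\|_2\le C\sqrt\delta\,\|\Sigma\|\,|x|^2 .
\]
Thus these forms, which are also studied in \cite{EK}, have a deterministic equivalent without geometric assumptions.

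\subsection{Sample means and ridge regression}

Since we allow nonzero means and arbitrary dependence among coordinates, we may append a coordinate $\alpha_i$ to each $y_i$. The pairs $(y_i,\alpha_i)$ need only be independent over $i$. This increases $\kappa_i$ by at most $\|\alpha_i\|_4^2$. With $m=\sum_i\alpha_iy_i$, the last column of the enlarged matrix $G$ is
\[
\frac{1}{1+\sum_i\alpha_i^2-m\tp Gm}\begin{pmatrix}-Gm\\1\end{pmatrix}.
\]
If $\alpha_i=n^{-1/2}$, then $m$ is the sample mean of the $R_iX_i$. If $\sqrt n\,\alpha_i$ is a response variable, then $Gm$ is the ridge estimator.

In both cases $-x\tp Gm$ is a ratio of two bilinear forms covered by Theorem \ref{thm:main}, and the deterministic equivalent of the denominator is bounded below by Lemma \ref{lem:eq}. The delta method therefore gives its fluctuations on the scale $\sqrt\delta$. For ridge regression this requires fourth moments of the responses, but no linear model.

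\section{Conclusion}

Fourth moments of linear forms, which El Karoui and K\"osters used to show that $x\tp Gx$ is nearly deterministic, also suffice to find its value and the law of its fluctuations. The geometry of the data enters through explicit quantities: $Q$ at first order, and $B$, $L$ and $\tau$ at second order. The first example of Section 2.3 shows that a model can agree with the Gaussian one at first order and still give a differently centered limit law.

Our results have two limitations. First, the constants depend on $K$. We therefore do not treat vanishing shrinkage, nor the complex spectral parameters allowed in \cite{BMP,YZ} and in the local laws. Second, errors are measured on the scale $\sqrt\delta$ of the bound \eqref{eq:EK}. When $\sigma^2=o(\delta)$, as for normalized traces with Gaussian data, the theorem shows that the fluctuations are smaller than this scale, but does not in general identify their law.

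\begin{thebibliography}{99}
\small
\bibitem{BMP} Z. D. Bai, B. Q. Miao and G. M. Pan. On asymptotics of eigenvectors of large sample covariance matrix. \emph{Ann. Probab.} 35 (2007).
\bibitem{BZ} Z. D. Bai and W. Zhou. Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} 18 (2008).
\bibitem{Bu} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973).
\bibitem{Ch} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008).
\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem{EK} N. El Karoui and H. K\"osters. Geometric sensitivity of random matrix results: consequences for shrinkage estimators of covariance and related statistical methods. arXiv:1105.1404.
\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
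\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{Lo} C. Louart. Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control. arXiv:2109.02644.
\bibitem{LC} C. Louart and R. Couillet. A concentration of measure and random matrix approach to large-dimensional robust statistics. \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{MM} R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\bibitem{Ma} R. A. Maronna. Robust $M$-estimators of multivariate location and scatter. \emph{Ann. Statist.} 4 (1976).
\bibitem{PZ} G. M. Pan and W. Zhou. Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{Ya} P. Yaskov. Necessary and sufficient conditions for the Marchenko--Pastur theorem. \emph{Electron. Commun. Probab.} 21 (2016).
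\bibitem{YZ} Y. Yin and W. Zhou. Limiting behavior of bilinear forms for the resolvent of sample covariance matrices under elliptical distribution with applications. arXiv:2312.16373.
\bibitem{YZ2} Y. Yin and W. Zhou. Traces of complex dependence: the GHOST framework for high-dimensional covariance inference. arXiv:2605.11372.
\bibitem{YMS} E. Young, G. Mont\'ufar and R. Sonthalia. Asymptotic equivalence of resolvent statistics with data-dependent probes. arXiv:2612.49118.
\end{thebibliography}

\end{document}
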